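\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of Wei's regularity criterion for the axially symmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei proved that an axially symmetric strong solution of the Navier-Stokes equations is global if, near the axis, $|ru_\theta|$ stays below the power $-3/2$ of the logarithm of a scale-invariant size of the data. We give a short proof of this theorem. The main step controls the swirl near the axis by $\|u\|_{L^2}\|\omega_r/r\|_{L^2}$. Since the first factor never increases, we can work on one fixed cylinder and conclude by a continuity argument. The moving radius, the cut-off functions and the nonlinear differential inequality of the earlier proofs are not needed. The same argument gives the exponent $5/4$ of Palasek and Zhou, with explicit constants.
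\end{abstract}

\noindent{\bf Key words} axial symmetry, Navier-Stokes equations, swirl, regularity criterion.

\noindent{\bf MSC2020} 35Q30, 35B65, 76D03, 76D05.

\section{Introduction}

Let $(r,\theta,z)$ be cylindrical coordinates in $\R^3$, with frame $e_r,e_\theta,e_z$. We consider solutions $u=u_re_r+u_\theta e_\theta+u_ze_z$ of
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
whose components do not depend on $\theta$. We write $\|\cdot\|$ for the $L^2$ norm and $\Gamma=ru_\theta$, and a subscript $0$ denotes an initial value. Two a priori bounds are classical: the energy identity
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\|\nabla u(s)\|^2\dd s=\|u_0\|^2,
\end{equation}
and the maximum principle \cite{CL,CSTY}
\begin{equation}\label{max}
\|\Gamma(t)\|_{L^\infty}\le G:=\|\Gamma_0\|_{L^\infty}.
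\end{equation}
The vorticity $\omega=\nabla\times u$ satisfies $\omega_\theta=\partial_zu_r-\partial_ru_z$ and $\omega_re_r+\omega_ze_z=\nabla\times(u_\theta e_\theta)$. Put
$$
J=\frac{\omega_r}{r}=-\frac{\partial_zu_\theta}{r},\qquad
\Omega=\frac{\omega_\theta}{r},\qquad W=\frac{u_r}{r},\qquad
\cL=\Delta+\frac2r\partial_r .
$$
Dividing the equations for $\omega_r$ and $\omega_\theta$ by $r$ gives the system of Chen, Fang and Zhang \cite{CFZ}:
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tJ+u\cdot\nabla J-\cL J&=\nabla\times(u_\theta e_\theta)\cdot\nabla W,\\
\partial_t\Omega+u\cdot\nabla\Omega-\cL\Omega&=-2\frac{u_\theta}{r}J .
\end{aligned}\right.
\end{equation}

In all statements below, $u_0\in H^2$ is axially symmetric and divergence free, $\Gamma_0\in L^\infty$, and $u\in C([0,T^*);H^2)$ is the maximal strong solution of \eqref{ns}. Given $r_0>0$, set
\begin{gather*}
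M_1=(1+G)\|u_0\|,\qquad M_0=(\|J_0\|+\|\Omega_0\|)M_1^3,\qquad
X=\max\{M_0^{1/4},\,r_0^{-1/2}M_1\},\\
\eps=\|\Gamma\|_{L^\infty(\{r\le r_0\}\times(0,T^*))}.
\end{gather*}
We leave aside the trivial case $u_0=0$, so $X>0$. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Wei \cite{W}]\label{thm1}
There is an absolute constant $C_0>0$ such that $T^*=\infty$ whenever, for some $r_0>0$,
\begin{equation}\tag{a}\label{a}
\eps\le\bigl(1+\ln(C_0X+1)\bigr)^{-3/2}.
\end{equation}
\end{thm}

The logarithm comes from choosing the exponent $\sigma$ in the next statement, which is what our argument proves directly.

\begin{thm}\label{thm2}
If, for some $r_0>0$ and some $\sigma\in(0,1)$,
\begin{equation}\tag{b}\label{b}
\eps^{1-\sigma}X^\sigma\le\tfrac15\,\sigma^{5/4},
\end{equation}
then $T^*=\infty$.
\end{thm}

\begin{rem}
Taking $r_0$ large and using \eqref{max}, one may replace $\eps$ by $G$ and $X$ by $M_0^{1/4}$ in \eqref{a} and \eqref{b}. Both conditions then involve only the initial data.
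\end{rem}

\begin{cor}\label{cor1}
Let $\delta_0\in(0,1/2)$. If $|\Gamma(r,z,t)|\le\frac16|\ln r|^{-5/4}$ for all $0<r\le\delta_0$, $z\in\R$ and $0<t<T^*$, then $T^*=\infty$. In particular, the same conclusion holds if $|\Gamma|\le|\ln r|^{-3/2}$ there.
\end{cor}

Besides \eqref{energy} and \eqref{max}, we use two standard facts about strong solutions (see \cite{RRS}). First, $u\in C^\infty((0,T^*);H^k)$ for every $k$. Second, by the Ladyzhenskaya-Prodi-Serrin criterion,
\begin{equation}\label{serrin}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|u(t)\|_{L^4}^8\dd t=\infty .
\end{equation}
For an axially symmetric field $v$ one has $v_r/r=\int_0^1s\,(\partial_1v_1+\partial_2v_2)(sx_1,sx_2,z)\dd s$, and the same formula with $\partial_1v_2-\partial_2v_1$ gives $v_\theta/r$. So these quotients lose only one derivative in $H^k$. Hence $J,\Omega\in C([0,T^*);L^2)$ and $J,\Omega,W\in C^\infty((0,T^*);H^k)$ for every $k$. This justifies the computations below for $0<t<T^*$.

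We now describe the earlier work. Flows without swirl are globally regular, by Ladyzhenskaya \cite{L} and by Ukhovskii and Yudovich \cite{UY}. Chen, Fang and Zhang \cite{CFZ} used energy estimates for \eqref{sys} to show that $|\Gamma|\le Cr^\alpha$ with $\alpha>0$ implies regularity. The condition $|\Gamma|\le C|\ln r|^{-k}$ was treated by Q.~S.~Zhang \cite{Z} for $k>2$ and by Lei and Zhang \cite{LZ} for $k=2$. Wei \cite{W} reached $k=3/2$. Recently Palasek \cite{P} and, in a proof draft, Zhou \cite{Zh} obtained $k=5/4$ with a small constant, together with the corresponding improvement of \eqref{a}. Thus the exponent in Corollary \ref{cor1} is theirs.

The proofs in \cite{W,P,Zh} all measure the swirl near the axis by $\|J\|\,\|u_\theta/r\|$. The energy identity controls the second factor only after integration in time. These proofs therefore use a truncated Hardy inequality at a radius that moves with $t$, bound the exterior terms in two ways, interpolate between the two bounds, and integrate a nonlinear differential inequality in two regimes. The new point here is to use instead
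$$
\int_0^\infty\sup_z u_\theta^2\dd r\le\|u\|\,\|J\| .
$$
As long as $\|J\|$ is bounded, this controls the swirl near the axis uniformly in time, and all of those steps can be dropped.

The remaining ideas come from the papers just cited. The energy method for \eqref{sys}, with the exterior terms controlled by \eqref{energy}, is that of \cite{CFZ,LZ}, and we balance the two energies as in \cite{W}. The inequality above is a differently weighted form of \cite[Lemma 2.2]{W} and \cite[Lemma 2.3]{P}. Estimates of $W$ by $\Omega$ go back to Hou, Lei and Li \cite{HLL}. The use of traces of $\partial_zW$ on cylinders is due to \cite{P,Zh}, where it rests on a Hessian estimate and the Fourier transform; here the trace bound is read off the equation for $W$. Finally, the earlier proofs end by quoting an axially symmetric continuation criterion, such as that of \cite{CFZ}. We replace it by a weighted form of Ladyzhenskaya's inequality, which leads straight to \eqref{serrin}.

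Section 2 contains four elementary lemmas, each at a fixed time. The theorems and the corollary are proved in Section 3.

\section{Notations and Lemmas}

As in \cite{W}, we omit the factor $2\pi$ and integrate against $\mathrm{d}x=r\dd r\dd z$. (Keeping this factor increases $X$, so the theorems hold in that convention too.) For an axially symmetric $f$ we write
$$
[f](r)=\Bigl(\int_\R|f(r,z)|^2\dd z\Bigr)^{1/2},\qquad\text{so that}\qquad\|f\|^2=\int_0^\infty[f]^2\,r\dd r .
$$
Since $\int\frac2rf\partial_rf\dd x=-[f]^2(0)$, we have
\begin{equation}\label{coer}
-\int f\,\cL f\dd x=\|\nabla f\|^2+[f]^2(0).
\end{equation}
From $\|\omega\|=\|\nabla u\|$, $r\nabla W=\nabla u_r-We_r$ and $|\nabla u_r|^2+W^2\le|\nabla u|^2$ we get
\begin{equation}\label{far}
\|rJ\|^2+\|r\Omega\|^2\le\|\nabla u\|^2,\qquad\|r\nabla W\|^2\le2\|\nabla u\|^2 .
\end{equation}

\begin{lem}\label{lem1}
We have $\|\nabla W\|\le\|\Omega\|$, and $[\nabla W](r)\le\|\partial_z\Omega\|$ for every $r>0$.
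\end{lem}

\begin{proof}
Incompressibility gives $\partial_z\omega_\theta=(\Delta-r^{-2})u_r$, that is,
$$
\cL W=\partial_r^2W+\frac3r\partial_rW+\partial_z^2W=\partial_z\Omega .
$$
Taking $f=W$ in \eqref{coer} gives $\|\nabla W\|^2\le\int\Omega\,\partial_zW\dd x$, and the first claim follows. Taking $f=\partial_zW$ gives $\|\partial_z^2W\|^2+[\partial_zW]^2(0)\le\int\partial_z\Omega\,\partial_z^2W\dd x$. With $g=\partial_z\Omega-2\partial_z^2W$, this reads
$$
\|g\|^2+4[\partial_zW]^2(0)\le\|\partial_z\Omega\|^2 .
$$
Integrating by parts in $z$ and using the equation for $W$, we find
$$
\frac{\mathrm{d}}{\mathrm{d}r}[\nabla W]^2
=2\int_\R(\partial_r^2W-\partial_z^2W)\,\partial_rW\dd z
=\int_\R\Bigl(2g\,\partial_rW-\frac6r(\partial_rW)^2\Bigr)\dd z\le\frac r6[g]^2 .
$$
Since $\partial_rW=0$ on the axis, $[\nabla W]^2(r)\le[\partial_zW]^2(0)+\frac16\|g\|^2\le\|\partial_z\Omega\|^2$.
\end{proof}

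Fix $\sigma\in(0,1)$. The swirl in the cylinder $r\le1$ will enter the energy estimates only through
$$
S=\int_0^1\gamma(r)^2\,r^{-\sigma/2}\,\frac{\mathrm{d}r}{r},\qquad\text{where}\quad\gamma(r)=\sup_z|\Gamma(r,z)| .
$$

\begin{lem}\label{lem2}
If $\gamma\le\eps$ on $(0,1]$, then $S\le(2\eps^2/\sigma)^{1-\sigma}(\|u\|\,\|J\|)^\sigma$.
\end{lem}

\begin{proof}
We have $\sup_zu_\theta^2\le\int_\R|u_\theta\partial_zu_\theta|\dd z=r\int_\R|u_\theta J|\dd z$. Integration in $r$ gives
$$
\int_0^\infty\frac{\gamma^2}{r}\,\frac{\mathrm{d}r}{r}=\int_0^\infty\sup_zu_\theta^2\dd r\le\|u\|\,\|J\| .
$$
For $r\le1$ we have $\gamma^2r^{-\sigma/2}\le(\gamma^2/r)^\sigma(\eps^2r^{\sigma/2})^{1-\sigma}$. Now apply H\"older's inequality with the measure $\mathrm{d}r/r$ on $(0,1)$.
\end{proof}

\begin{lem}\label{lem3}
Let $N(f)^2=\|\partial_rf\|^2+\|rf\|^2$. Then
$$
\int_{r\le1}\frac{|u_\theta|}{r}|J\Omega|\dd x\le(40\sigma^{-3}S)^{1/2}N(J)N(\Omega).
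$$
\end{lem}

\begin{proof}
Let $f$ be $J$ or $\Omega$. Since $\int_1^2[f]^2\dd r\le\|rf\|^2$, there is $\rho\in[1,2]$ with $[f](\rho)\le\|rf\|$. For $r\le1$, the Minkowski and Cauchy-Schwarz inequalities give
$$
[f](r)\le[f](\rho)+\int_r^\rho[\partial_rf](s)\dd s
\le\|rf\|+\Bigl(\ln\frac2r\Bigr)^{1/2}\|\partial_rf\|
\le\Bigl(2+\ln\frac1r\Bigr)^{1/2}N(f).
$$
The integral in the lemma is therefore at most
$$
\int_0^1\gamma\,[J]\,[\Omega]\,\frac{\mathrm{d}r}{r}
\le N(J)N(\Omega)\,S^{1/2}\Bigl(\int_0^1\Bigl(2+\ln\frac1r\Bigr)^2r^{\sigma/2}\,\frac{\mathrm{d}r}{r}\Bigr)^{1/2}.
$$
The last integral equals $8\sigma^{-1}+16\sigma^{-2}+16\sigma^{-3}\le40\sigma^{-3}$.
\end{proof}

\begin{lem}\label{lem4}
With an absolute constant $C$, we have $\|u\|_{L^4}^4\le C\|u\|^2\|\nabla u\|(\|J\|+\|\Omega\|)$.
\end{lem}

\begin{proof}
Let $f$ be one of $u_r,u_\theta,u_z$ and let $m\in\{0,1\}$. Multiply the inequalities
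$$
r^mf^2\le2\int_0^\infty|f\partial_rf|(s,z)\,s^m\dd s,\qquad
r^{1-m}f^2\le r^{1-m}\int_\R|f\partial_zf|(r,y)\dd y,
$$
and integrate against $\mathrm{d}r\dd z$. This gives $\|f\|_{L^4}^4\le2\|f\|^2\|r^{m-1}\partial_rf\|\,\|r^{-m}\partial_zf\|$. Take $m=1$ for $u_r,u_\theta$ and $m=0$ for $u_z$. The claim follows from $\|\partial_zW\|\le\|\Omega\|$ and
\[
\frac{\partial_zu_r}{r}=\partial_zW,\qquad\frac{\partial_zu_\theta}{r}=-J,\qquad\frac{\partial_ru_z}{r}=\partial_zW-\Omega .\qedhere
\]
\end{proof}

\section{Proof of the results}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Replace $u$ by $\lambda u(\lambda x,\lambda^2t)$ and $r_0$ by $r_0/\lambda$. This leaves $G$, $\eps$, $M_0$ and $X$ unchanged, and it multiplies $M_1$ by $\lambda^{-1/2}$. We may therefore assume $M_1=X$. The definition of $X$ then gives
\begin{equation}\label{norm}
r_0\ge1,\qquad(1+G)\|u_0\|=X,\qquad\|J_0\|+\|\Omega_0\|\le X .
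\end{equation}

Test the first equation of \eqref{sys} with $J$. After an integration by parts, the right side becomes $\int u_\theta e_\theta\cdot(\nabla J\times\nabla W)\dd x\le\frac12\|\nabla J\|^2+\frac12\|u_\theta\nabla W\|^2$. We use \eqref{coer} on the left. On the right we use Lemma \ref{lem1} for $r\le1$, and \eqref{max}, \eqref{far} for $r>1$:
\begin{equation}\label{eJ}
\begin{aligned}
\frac{\mathrm{d}}{\mathrm{d}t}\|J\|^2+\|\nabla J\|^2\le\|u_\theta\nabla W\|^2
&\le\int_0^1\gamma^2[\nabla W]^2\,\frac{\mathrm{d}r}{r}+G^2\|r\nabla W\|^2\\
&\le S\|\partial_z\Omega\|^2+2G^2\|\nabla u\|^2 .
\end{aligned}
\end{equation}
Next test the second equation with $\Omega$. By Lemma \ref{lem3} and Young's inequality for $r\le1$, and by \eqref{max} for $r>1$,
$$
\frac{\mathrm{d}}{\mathrm{d}t}\|\Omega\|^2+2\|\nabla\Omega\|^2
\le4\int\frac{|u_\theta|}{r}|J\Omega|\dd x
\le2N(\Omega)^2+80\sigma^{-3}S\,N(J)^2+4G\|rJ\|\,\|r\Omega\| .
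$$
Cancelling $2\|\partial_r\Omega\|^2$ and using \eqref{far}, we obtain
\begin{equation}\label{eO}
\frac{\mathrm{d}}{\mathrm{d}t}\|\Omega\|^2+2\|\partial_z\Omega\|^2
\le80\sigma^{-3}S\bigl(\|\partial_rJ\|^2+\|\nabla u\|^2\bigr)+2(1+G)\|\nabla u\|^2 .
\end{equation}

Let $T\le T^*$ be the largest time such that $\|J\|\le2X$ on $[0,T)$. By \eqref{norm} and continuity, $T>0$. Since $\|u\|\le X$, Lemma \ref{lem2} and \eqref{b} show that on $(0,T)$
$$
S\le\Bigl(\frac{2\eps^2}{\sigma}\Bigr)^{1-\sigma}(2X^2)^\sigma
\le\frac2\sigma\bigl(\eps^{1-\sigma}X^\sigma\bigr)^2\le\mu:=\frac{\sigma^{3/2}}{9}.
$$
In particular $80\sigma^{-3}S\mu\le1$. So when we add $\mu$ times \eqref{eO} to \eqref{eJ}, the terms containing $\partial_z\Omega$ and $\partial_rJ$ on the right are absorbed, and
$$
\frac{\mathrm{d}}{\mathrm{d}t}\bigl(\|J\|^2+\mu\|\Omega\|^2\bigr)
\le\bigl(2G^2+1+2\mu(1+G)\bigr)\|\nabla u\|^2\le2(1+G)^2\|\nabla u\|^2 .
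$$
By \eqref{energy} and \eqref{norm},
\begin{equation}\label{final}
\|J(t)\|^2+\mu\|\Omega(t)\|^2\le X^2+(1+G)^2\|u_0\|^2=2X^2\qquad(0\le t<T).
\end{equation}
Thus $\|J\|\le\sqrt2X<2X$ on $[0,T)$, and continuity forces $T=T^*$. Now \eqref{final}, Lemma \ref{lem4} and \eqref{energy} give $\int_0^{T^*}\|u\|_{L^4}^8\dd t<\infty$. By \eqref{serrin}, $T^*=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $C_0>1$ and put $\sigma=(1+\ln(C_0X+1))^{-1}\in(0,1)$. Then $X\le e^{1/\sigma}/C_0$, and \eqref{a} says that $\eps\le\sigma^{3/2}$. We have $\sigma^{-\sigma}\le e^{1/e}$, $e^{1+3/(2e)}<5$, and $e^{-y}\le y^{-1/4}$ for $y>0$. Hence
$$
\eps^{1-\sigma}X^\sigma\le\sigma^{3/2}\,\sigma^{-3\sigma/2}\,e\,C_0^{-\sigma}
\le5\sigma^{3/2}(\sigma\ln C_0)^{-1/4}=5(\ln C_0)^{-1/4}\sigma^{5/4}.
$$
With $\ln C_0=25^4$ this is \eqref{b}, and Theorem \ref{thm2} applies.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
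Take $r_0=e^{-\ell}$ and $\sigma=2/\ell$, with $\ell$ large. Then $\eps\le\frac16\ell^{-5/4}$ and $X=M_1e^{\ell/2}$, so
$$
\limsup_{\ell\to\infty}\ \sigma^{-5/4}\eps^{1-\sigma}X^\sigma\le\frac{e}{6\cdot2^{5/4}}<\frac15 .
$$
Thus \eqref{b} holds for large $\ell$, and $T^*=\infty$. The last assertion follows by decreasing $\delta_0$, because $|\ln r|^{-3/2}\le\frac16|\ln r|^{-5/4}$ for small $r$.
\end{proof}

\end{document}
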